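\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ot}{\otimes}

\title{Scalar Curvature Extremality of Three-Spheres with Symmetry via Paths of Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a metric of nonnegative sectional curvature on $S^3$ which is invariant under an effective action of the two-torus or has a Killing field of constant nonzero length. It is proved that $g$ is area-extremal for scalar curvature, and area-rigid if the sectional curvature is positive. Neither an embedding into Euclidean space nor any pinching is assumed. The required class in odd $K$-theory is represented by a path of $\SU(2)$-connections through the Levi-Civita connection. This path is obtained by showing that certain variational problems have only trivial local minima. Extremality is also proved for products of such spheres with spin manifolds of nonnegative curvature operator and nonzero Euler characteristic.
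\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By a theorem of M.~Llarull \cite{Ll}, the round metric of a sphere cannot be enlarged in such a way that its scalar curvature increases. M.~Gromov \cite{Gr1,Gr2} posed the problem of finding the metrics which share this property. S.~Goette and U.~Semmelmann \cite{GS} established it for closed manifolds with nonnegative curvature operator and nonzero Euler characteristic. The Euler characteristic enters as the index of a twisted Dirac operator, so this argument does not apply to odd-dimensional spheres.

In odd dimensions the index can be replaced by a spectral flow. In this way Y.~Li, G.~Su and X.~Wang \cite{LSW} treated strictly convex hypersurfaces of Euclidean space. Products of such hypersurfaces were studied by S.~Lockman and R.~Zeidler \cite{LZ} and by G.~Frenck, T.~Schick and L.~Sch\"onlinner \cite{FSS}. The case of compact symmetric spaces was settled by S.~Cecchini, S.~Lockman, T.~Tony and R.~Zeidler \cite{CLTZ}. These proofs interpolate linearly between two flat connections, which come from the Gauss map or from the symmetric structure. Whether the embedding can be dispensed with for odd-dimensional spheres of nonnegative curvature operator is the first open question raised in \cite{FSS}. The difficulty named there is to represent a nontrivial class of odd $K$-theory by a cycle adapted to the metric.

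In this paper such cycles are constructed for two infinite-dimensional families of metrics on $S^3$: those invariant under a two-torus and those with a Killing field of constant nonzero length. The main result (Theorem \ref{t-main}) says that every nonnegatively curved member of either family is area-extremal, and that every positively curved member is area-rigid. In general these metrics are not induced from $\R^4$ (Remark \ref{r-new}). The question of \cite{FSS} is thereby answered for these families only. It remains open for an arbitrary nonnegatively curved metric on $S^3$, and spheres of higher dimension are not treated.

As in \cite{GS,LSW}, we use the Schr\"odinger--Lichnerowicz formula and a path of connections whose curvature is bounded by the scalar curvature. Here, however, the flat end points are not known in advance. We leave the Levi-Civita connection in two opposite directions in which the curvature decreases, and we show that the descent cannot stop before a flat connection is reached. The picture of a saddle point on a noncontractible loop of connections goes back to N.\,S.~Manton \cite{Ma}. The absence of nontrivial local minima is reminiscent of the theorem of J.-P.~Bourguignon and H.\,B.~Lawson \cite{BL} on the Yang--Mills functional of the round $S^3$.

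Section \ref{s-conn} introduces the curvature bound. In Section \ref{s-dirac} the spectral flow of the paths in question is computed. Section \ref{s-curves} contains a general deformation lemma for curves. It is applied to torus actions in Section \ref{s-torus} and to Killing fields of constant length in Section \ref{s-killing}. The comparison theorems are derived in Section \ref{s-main}. Two appendices contain a curvature computation and some facts on matrix norms.

We use the following conventions. A smooth map $f$ is \emph{area-nonincreasing} if the operator norm of $\Lambda^2df$ is at most $1$. A closed connected Riemannian spin manifold $Y$ is \emph{area-extremal} if
\[
\scal_N\ge \scal_Y\circ f\quad\text{implies}\quad \scal_N=\scal_Y\circ f
\]
for every closed connected Riemannian spin manifold $N$ of the same dimension and every area-nonincreasing map $f:N\to Y$ of nonzero degree. It is \emph{area-rigid} if all such maps satisfying the inequality are Riemannian coverings. Recall that every oriented three-manifold is spin. The symbol $\|F\|_r$ denotes the $\ell^r$-norm of the singular values of a linear map $F$. For $u,v\in\R^3$ the map $y\mapsto (v\cdot y)u$ is written $u\ot v$. We identify $\mathfrak{so}(3)$ and $\mathfrak{su}(2)$ with $(\R^3,\times)$. A vector $v$ then acts on $\C^2$ with square $-|v|^2/4$.

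\section{Dominated connections}\label{s-conn}

Let $M$ be the oriented three-sphere with a metric $g$, and put $w:=\scal_g/2$. \textbf{In Sections \ref{s-conn}--\ref{s-killing} the sectional curvature of $g$ is assumed to be positive.}

By a connection we mean a metric connection on an oriented Euclidean vector bundle of rank $3$. Over $M$ such a bundle is trivial. Hence a connection is given by a form $A\in\Omega^1(M,\R^3)$, which also defines a connection on $M\times\C^2$. Its curvature
\[
F_A(X,Y)=dA(X,Y)+A(X)\times A(Y)
\]
is regarded as a linear map $\Lambda^2TM\to\R^3$. A \emph{deformation} is a finite concatenation of smooth one-parameter families of bundles with connection. Since bundles over $M\times[0,1]$ are trivial, a deformation of $A$ can be written as a piecewise smooth path in $\Omega^1(M,\R^3)$ starting at $A$.

\begin{defin}
A connection $A$ is called \emph{strictly dominated} if $\|F_A\|_1<w$ at each point. It is called \emph{contractible} if it can be deformed through strictly dominated connections to a flat one.
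\end{defin}

\begin{lemma}\label{l-abel}
A strictly dominated connection with a nonzero parallel section is contractible.
\end{lemma}

\begin{proof}
The orthogonal complement of the section is trivial because $H^2(M;\mathbb Z)=0$. Thus in a suitable frame $A$ takes values in a fixed line, and $F_{sA}=sF_A$ for $0\le s\le1$.
\end{proof}

Choose an oriented orthonormal frame of $TM$. Let $\theta\in\Omega^1(M,\R^3)$ be the dual coframe and $A^g$ the Levi-Civita connection.

\begin{lemma}\label{l-start}
If $s^2\le\min\sec_g$, then $\|F_{A^g+s\theta}\|_1=w-3s^2$.
\end{lemma}

\begin{proof}
Identify $\Lambda^2TM$ with $\R^3$ by $X\wedge Y\mapsto\theta(X)\times\theta(Y)$. Then $F_{A^g}=-R$, where $R$ is the curvature operator. Its eigenvalues are sectional curvatures and its trace is $w$. The term linear in $s$ of $F_{A^g+s\theta}$ is the torsion of $A^g$, which vanishes. Therefore $F_{A^g+s\theta}=-(R-s^2)$.
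\end{proof}

\begin{rem}\label{r-ext}
Suppose that a connection is given on the complement of finitely many disjoint circles in $M$, is flat near them and has trivial holonomy along their meridians. Then local parallel frames extend the bundle and the connection to $M$, uniquely up to isomorphism. Parallel sections extend as well. The same holds for smooth families which are flat on fixed punctured neighbourhoods of the circles.
\end{rem}

\section{Dirac operators}\label{s-dirac}

Let $N$ be a closed Riemannian spin manifold and $f:N\to M$ a smooth map. Let $D_A$ be the Dirac operator of $N$ twisted by $(N\times\C^2,f^*A)$. The Schr\"odinger--Lichnerowicz formula \cite{LM} reads
\[
D_A^2=\nabla^*\nabla+\tfrac14\scal_N+\mathcal F_A,\qquad
\mathcal F_A=\sum_{i<j}c(e_i)c(e_j)\ot f^*F_A(e_i,e_j).
\]
Take a singular value decomposition $f^*F_A=\sum_k s_k\,\omega_k\ot v_k$ with $s_k>0$. Each unit form $\omega_k$ is pulled back from a three-dimensional space. Hence it is decomposable, and $c(\omega_k)$ has norm $1$. It follows that
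\begin{equation}\label{e-est}
\mathcal F_A\ge-\tfrac12\|F_A\circ\Lambda^2df\|_1\ge-\tfrac12|\Lambda^2df|\,\|F_A\|_1\circ f.
\end{equation}

We need the following case of the spectral flow formula of \cite[Section 7]{APS}. On a closed Riemannian spin three-manifold, consider a path of connections on the trivial $\SU(2)$-bundle whose end points differ by a gauge transformation $u$. Then the spectral flow of the twisted Dirac operators is $\pm\deg u$.

\begin{defin}
A piecewise smooth path $A_s$, $-1\le s\le1$, in $\Omega^1(M,\R^3)$ is called \emph{adapted to $g$} if
\begin{enumerate}
\item[(i)] $A_0=A^g$, the path is smooth near $s=0$, and its derivative at $s=0$ is $h\theta$ for a nowhere vanishing function $h$,
\item[(ii)] $A_s$ is strictly dominated for $s\ne0$,
\item[(iii)] $A_{-1}$ and $A_1$ are flat.
\end{enumerate}
\end{defin}

\begin{prop}\label{p-degree}
The end points of an adapted path differ by a gauge transformation $u:M\to\SU(2)$ of degree $\pm1$.
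\end{prop}

\begin{proof}
A gauge transformation exists since $M$ is simply connected. We compute the spectral flow for $N=M$ and $f=\mathrm{id}$. By \eqref{e-est}, $D_{A_s}$ is invertible for $s\neq0$, and the kernel of $D_{A_0}$ consists of the parallel sections of $S\ot S$, where $S$ is the spinor bundle. The bundle $\mathrm{Sym}^2S\cong TM\ot\C$ has no nonzero parallel section because $\mathrm{Ric}>0$. Hence the kernel is spanned by the constant section $\psi_0$ of $\Lambda^2S$.

Let $\tau_j\in\mathfrak{su}(2)$ correspond to the standard basis of $\R^3$. Clifford multiplication is $c(e_j)=\pm2\tau_j$, with a common sign. So the derivative of $D_{A_s}$ at $s=0$ is $\pm2h\sum_j\tau_j\ot\tau_j$. From $(\tau_j\ot1+1\ot\tau_j)\psi_0=0$ we get $(\tau_j\ot\tau_j)\psi_0=\psi_0/4$. The simple eigenvalue through $0$ therefore has derivative $\pm\frac32$ times the mean value of $h$, which is not zero. Thus the spectral flow is $\pm1$.
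\end{proof}

\section{Deformations of curves}\label{s-curves}

Both families of metrics lead to a problem on curves of the following type. Let $B_0,B_1\subset X\subset\R^m$ be submanifolds which are closed as subsets, and let $L>0$. An absolutely continuous curve $z:[0,L]\to X$ is called \emph{admissible} if it is constant near $0$ and near $L$, $z(0)\in B_0$ and $z(L)\in B_1$. To such a curve we assign
\[
F_z(t)=\Lambda(t)z'(t)+q(t,z(t)),\qquad 0<t<L.
\]
The values are real matrices with at most three columns, $\Lambda(t)$ is linear, $\Lambda$ and $q$ are smooth, and $q(t,\cdot)$ vanishes on $B_0\cup B_1$. We assume:
\begin{enumerate}
\item[(H1)] For $t$ in a compact subinterval of $(0,L)$ there is a bound $|v|\le C\|\Lambda(t)v+q(t,y)\|_1$ for all $v,y\in\R^m$.
\item[(H2)] A set of admissible curves of bounded length is uniformly bounded.
\end{enumerate}
A smooth admissible curve is called \emph{short} if $\sup\|F_z\|_1<1$. We say that a curve is \emph{constant outside} an interval if it is constant on each of the two complementary intervals. Two short curves are \emph{equivalent} if they are joined by finitely many smooth homotopies of short curves, all constant outside one compact subinterval of $(0,L)$.

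Let $\pi$ be the nearest point projection onto $X$ and $\rho_\delta$ a mollifier. For admissible $z$ and small $\delta$ put $z^\delta:=\pi(\rho_\delta*z)$. Fix $I=[t_0,t_1]\subset(0,L)$. For $p\ge2$ let $\Z_p$ be the set of admissible $W^{1,p}$-curves which are constant outside $I$, and define
\begin{equation}\label{e-energy}
E_p(z):=\int_I\|F_z\|_r^p\,dt,\qquad r:=1+1/p.
\end{equation}
Local minimizers of $E_p$ on $\Z_p$ are understood with respect to uniform convergence.

\begin{lemma}\label{l-descent}
Let $z_0$ be short and constant outside $I$. Then there is a uniform limit $z_\infty$ of local minimizers of functionals $E_p$ such that $z_\infty^\delta$ is short and equivalent to $z_0$ for all small $\delta$.
\end{lemma}

\begin{proof}
Choose $c<c'<1$ with $\|F_{z_0}\|_1\le c$, and a compact interval $I'\subset(0,L)$ containing $I$ in its interior. Let $\K$ be the set of admissible curves which are constant outside $I$ and satisfy $\|F_z\|_1\le c$ almost everywhere. By (H1) and (H2) these curves are uniformly bounded and uniformly Lipschitz. Consequently $F_{z^\delta}=\rho_\delta*F_z+O(\delta)$, so that $\|F_{z^\delta}\|_1\le c'$ for $z\in\K$ and small $\delta$.

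Let $z,\tilde z$ be smooth admissible curves, constant outside $I'$, with $\|F_z\|_1,\|F_{\tilde z}\|_1\le c'$ and with small uniform distance $d$. Put $y_\tau=(1-\tau)z+\tau\tilde z$. Let $d_0(\tau)$ and $d_1(\tau)$ be the vectors from $y_\tau(0)$ and $y_\tau(L)$ to the nearest points of $B_0$ and $B_1$. Fix a smooth function $\zeta$ which is $1$ to the left of $I'$ and $0$ to the right. Then
\[
\pi\bigl(y_\tau+\zeta d_0(\tau)+(1-\zeta)d_1(\tau)\bigr)
\]
is a homotopy of admissible curves from $z$ to $\tilde z$. Its $C^1$-distance from $y_\tau$ is $O(d)$, so the corresponding matrices are $(1-\tau)F_z+\tau F_{\tilde z}+O(d)$. Hence there is $\varepsilon>0$ such that $d<2\varepsilon$ implies that $z$ and $\tilde z$ are equivalent.

Let $\K_0$ be the set of curves which can be reached from $z_0$ by a finite chain in $\K$ with steps of uniform distance less than $\varepsilon$. Its distance from $\K\setminus\K_0$ is at least $\varepsilon$. Smoothing a chain shows that $z^\delta$ is equivalent to $z_0$ for $z\in\K_0$ and small $\delta$.

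Now put $\K_p:=\{z\in\Z_p\,|\,E_p(z)\le c^p|I|\}\supset\K$. This set is bounded in $W^{1,p}$ and the integrand of $E_p$ is convex in $z'$. Thus $\K_p$ is compact for uniform convergence, and $E_p$ is lower semicontinuous on it. For $z\in\K_p$ and $2\le k\le p$, H\"older's inequality gives
\[
\Bigl(|I|^{-1}\int_I\|F_z\|_1^k\,dt\Bigr)^{1/k}\le3^{1-1/r}c.
\]
Therefore any sequence $z_p\in\K_p$ with $p\to\infty$ has a subsequence which converges uniformly, and weakly in every $W^{1,k}$, to an element of $\K$. In particular, for large $p$ the set $\K_p$ lies in the $\varepsilon/3$-neighbourhood of $\K$.

For such $p$, the part of $\K_p$ within distance $\varepsilon/3$ of $\K_0$ is open and closed in $\K_p$ and contains $z_0$. Let $z_p$ minimize $E_p$ on this part. A nearby curve of smaller energy would belong to the same part, so $z_p$ is a local minimizer on $\Z_p$. A subsequence of $(z_p)$ converges to an element $z_\infty$ of $\K_0$.
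\end{proof}

\section{Metrics with torus symmetry}\label{s-torus}

Suppose that $T^2$ acts effectively and isometrically on $M$. The action is equivalent to the linear one \cite{Ne}. A geodesic perpendicular to the orbits gives coordinates $(t,x,y)\in(0,L)\times(\R/2\pi\mathbb Z)^2$ on the regular part in which $g=dt^2+g_t$. The Killing field $\partial_x$ vanishes on the circle $t=0$, and $\partial_y$ vanishes on the circle $t=L$. Near $t=0$ the functions $(te^{ix},y)$ are smooth coordinates, and
\begin{equation}\label{e-axis}
g=(1+O(t))(dt^2+t^2dx^2+l^2dy^2)
\end{equation}
as quadratic forms, with a constant $l>0$. The situation near $t=L$ is analogous.

A curve $z=(a,b)$ in $X:=\R^3\times\R^3$ defines the connection $a(t)\,dx+b(t)\,dy$ on the regular part. Its curvature is
\begin{equation}\label{e-curv}
F(\partial_t,\partial_x)=a',\qquad F(\partial_t,\partial_y)=b',\qquad F(\partial_x,\partial_y)=a\times b=:Q.
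\end{equation}
Let $F_z$ be the matrix of $F/w$ in an invariant orthonormal frame, and put
\[
B_0:=\{(u,cu)\,|\,|u|=1,\ c\in\R\},\qquad B_1:=\{(cu,u)\,|\,|u|=1,\ c\in\R\}.
\]
Condition (H1) is clear from \eqref{e-curv}, and (H2) holds because $|a(0)|=|b(L)|=1$. The connection of a smooth admissible curve is flat near the two circles, and its holonomy along their meridians is a rotation by $2\pi$. By Remark \ref{r-ext} it extends to $M$. It is strictly dominated exactly when $z$ is short.

The next proposition is the main step of the paper.

\begin{prop}\label{p-nomin}
For these data every local minimizer of $E_p$ on $\Z_p$ is constant.
\end{prop}

\begin{proof}
Let $z=(a,b)$ be a local minimizer. Let $G$ be the gradient of the integrand $\Phi=(\|F\|_r/w)^p$ with respect to $F$, evaluated along $z$; see Appendix \ref{a-matrix}. Define $\alpha,\beta,\nu:I\to\R^3$ by
\[
\langle G,\dot F\rangle=\alpha\cdot\dot F(\partial_t,\partial_x)+\beta\cdot\dot F(\partial_t,\partial_y)+\nu\cdot\dot F(\partial_x,\partial_y).
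\]
Then $FG^T=a'\ot\alpha+b'\ot\beta+Q\ot\nu$. Identities involving derivatives are meant almost everywhere.

\emph{1. The first variation.} The Euler--Lagrange equations say that $\alpha$ and $\beta$ are absolutely continuous and
\begin{equation}\label{e-EL}
\alpha'=b\times\nu,\qquad\beta'=\nu\times a.
\end{equation}
For an arbitrary variation $(\dot a,\dot b)$, the derivative of the integral \eqref{e-energy} is then
\begin{equation}\label{e-bdry}
\bigl[\alpha\cdot\dot a+\beta\cdot\dot b\bigr]_{t_0}^{t_1}.
\end{equation}
It vanishes if the boundary values are tangent to $B_0$ and $B_1$. Rotating $z(t_0)$ and varying the parameters $c$, we obtain
\begin{equation}\label{e-trans}
(a\times\alpha+b\times\beta)(t_0)=0,\qquad(\beta\cdot a)(t_0)=0,\qquad(\alpha\cdot b)(t_1)=0.
\end{equation}
By homogeneity, $p\Phi=\alpha\cdot a'+\beta\cdot b'+\nu\cdot Q$. Here $\alpha,\beta,Q$ are bounded and $|\nu|\le C\|F\|_1^{p-1}$. Hence $F$ and $\nu$ are bounded, and $a,b,\alpha,\beta$ are Lipschitz.

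\emph{2. A monotone matrix.} Put $\Sigma:=a\ot\alpha+b\ot\beta$. Using \eqref{e-EL} and the identity
\[
a\ot(b\times\nu)+b\ot(\nu\times a)+\nu\ot(a\times b)=(\nu\cdot Q)\,\mathrm{id},
\]
we find
\begin{equation}\label{e-sigma}
\Sigma'=(FG^T-Q\ot\nu)+\bigl((\nu\cdot Q)\,\mathrm{id}-\nu\ot Q\bigr).
\end{equation}
The right hand side is symmetric, and so is $\Sigma(t_0)$ by \eqref{e-trans}. Thus $\Sigma$ is symmetric on $I$, that is,
\begin{equation}\label{e-noether}
a\times\alpha+b\times\beta=0.
\end{equation}
In particular $(\alpha\cdot Q)a+(\beta\cdot Q)b=\Sigma Q=\Sigma^TQ=0$. Where $Q\neq0$ the vectors $a,b$ are independent, so $\alpha\cdot Q=\beta\cdot Q=0$ everywhere.

The bivector $\omega=\partial_x\wedge\partial_y$ is orthogonal to $\partial_t\wedge\partial_x$ and $\partial_t\wedge\partial_y$. Hence $G(\omega^\perp)$ is the span of $\alpha,\beta$, which is orthogonal to $F\omega=Q$. This means that $\omega$ is an eigenvector of the symmetric map $F^TG$, and so of $F^TF$. We may therefore take $\omega/|\omega|$ as one of the singular vectors in \eqref{e-grad}. It follows that $a',b'\perp Q$, that $\nu$ is a positive multiple of $Q$ (and is zero where $Q=0$), and that $FG^T-Q\ot\nu\ge0$. Thus both summands in \eqref{e-sigma} are positive semidefinite.

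Consequently the eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ of $\Sigma$ are nondecreasing. At $t_0$ and $t_1$ the rank of $\Sigma$ is at most one, so $\lambda_2$ vanishes there. Hence $\lambda_2\equiv0$, and
\begin{equation}\label{e-sign}
Q\cdot(\alpha\times\beta)=\mathrm{tr}\,\Lambda^2\Sigma=\lambda_1\lambda_3\le0.
\end{equation}

\emph{3. The vector $Q$ vanishes.} Suppose that $Q\ne0$ on an open interval $J$. Since $a,b,a',b'\perp Q$, the derivative $Q'$ is parallel to $Q$. So the plane $Q^\perp$ is constant on $J$. By \eqref{e-sigma} the restriction of $\Sigma$ to this plane is strictly increasing, and by \eqref{e-sign} its determinant is nonpositive. Therefore $\lambda_1<0<\lambda_3$ on $J$. With $m_i:=\mathrm{tr}\,\Sigma(t_i)$ we conclude that
\begin{equation}\label{e-three}
\int_I\nu\cdot(\alpha\times\beta)\,dt<0,\qquad m_0<0<m_1.
\end{equation}

We construct a variation which lowers the energy. Put
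\[
a_s:=a-s\beta+\xi_s,\qquad b_s:=b+s\alpha+\eta_s,
\]
where the corrections $\xi_s,\eta_s$ are affine in $t$ and are fixed by the following boundary values. At $t_0$ write $(a,b)=(u,cu)$. Then $\beta\perp u$ and $\alpha=m_0u-c\beta$. We require
\[
a_s=\frac{u-s\beta}{|u-s\beta|},\qquad b_s=(c+sm_0)a_s\qquad\text{at }t_0.
\]
Up to $O(s^3)$ this gives $\xi_s=-\frac12s^2|\beta|^2u$ and $\eta_s=c\xi_s-s^2m_0\beta$. Hence
\[
(\alpha\cdot\xi_s+\beta\cdot\eta_s)(t_0)=-\tfrac32s^2m_0|\beta(t_0)|^2+O(s^3).
\]
At $t_1$ write $(a,b)=(cu,u)$, so that $\alpha\perp u$ and $\beta=m_1u-c\alpha$. We require $b_s=(u+s\alpha)/|u+s\alpha|$ and $a_s=(c-sm_1)b_s$. In the same way
\[
(\alpha\cdot\xi_s+\beta\cdot\eta_s)(t_1)=-\tfrac32s^2m_1|\alpha(t_1)|^2+O(s^3).
\]

Let $U_s:I\to\SO(3)$ solve $U_s^{-1}U_s'=s\nu$ with $U_s(t_0)=\mathrm{id}$. The curve $z_s:=(U_sa_s,U_sb_s)$ belongs to $\Z_p$ and tends uniformly to $z$. Up to the rotation $U_s$, which does not change $\Phi$, its curvature components are
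\begin{align*}
a_s'+s\nu\times a_s&=a'-s^2\,\nu\times\beta+\xi_s'+O(s^3),\\
b_s'+s\nu\times b_s&=b'+s^2\,\nu\times\alpha+\eta_s'+O(s^3),\\
a_s\times b_s&=Q+s^2\,\alpha\times\beta+\xi_s\times b+a\times\eta_s+O(s^3).
\end{align*}
The terms linear in $s$ have cancelled by \eqref{e-EL} and \eqref{e-noether}. The remaining changes are $O(s^2)$ in $L^\infty$. Since $\Phi$ is $C^1$, formula \eqref{e-bdry} yields
\[
E_p(z_s)-E_p(z)=3s^2\Bigl(\int_I\nu\cdot(\alpha\times\beta)\,dt+\frac{m_0}2|\beta(t_0)|^2-\frac{m_1}2|\alpha(t_1)|^2\Bigr)+o(s^2).
\]
By \eqref{e-three} this is negative for small $s\ne0$, a contradiction. Thus $Q\equiv0$.

\emph{4. Conclusion.} Now $\nu=0$, so $\alpha$ and $\beta$ are constant. Their span $P$ is the image of $G$, and hence of $F$. The symmetric matrix $\Sigma$ has image in $P$, and $\Sigma'=FG^T$ is positive definite on $P$.

If $\dim P=2$, each of the two eigenvalues of $\Sigma|_P$ vanishes at most once. This contradicts $\det\Sigma|_P=Q\cdot(\alpha\times\beta)\equiv0$. If $\dim P=1$, then $\Sigma(t_i)\ne0$ for $i=0$ or $i=1$, and so $z(t_i)\in P\times P$. Since $a',b'\in P$, the whole curve lies in $P\times P$. The last two equations of \eqref{e-trans} then give $\alpha=\beta=0$, again a contradiction. Therefore $P=0$ and $F=0$.
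\end{proof}

\begin{prop}\label{p-torus}
A positively curved $T^2$-invariant metric on $M$ has an adapted path.
\end{prop}

\begin{proof}
By Lemma \ref{l-start} it suffices to prove that $A=A^g+s\theta$ is contractible for small $s\ne0$.

On the regular part use an invariant frame which is parallel along the $t$-lines. In this frame $A^g(\partial_x)$ and $A^g(\partial_y)$ are the skew-symmetric maps $\nabla\partial_x$ and $\nabla\partial_y$. A rotation depending only on $t$ removes the $dt$-component of $A$. Hence $A$ is given by a smooth curve $z=(a,b)$ on $[0,L]$. At $t=0$ we have $\theta(\partial_x)=0$, and $\nabla\partial_x$ generates the effective isotropy rotation. So $|a(0)|=1$. Further, $a\times b=F(\partial_x,\partial_y)$ vanishes at $t=0$. Thus $z(0)\in B_0$, and similarly $z(L)\in B_1$.

For $\varepsilon>0$ choose a smooth function $\varphi_1:[0,L]\to[0,L]$ which equals $0$ near $0$ and $L$ near $L$, and satisfies
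\begin{equation}\label{e-phi}
\begin{gathered}
0\le\varphi_1'\le1+\varepsilon,\qquad|\varphi_1(t)-t|\le\varepsilon,\\
\varphi_1(t)\le t\ \text{ for }t\le L/2,\qquad\varphi_1(t)\ge t\ \text{ for }t\ge L/2.
\end{gathered}
\end{equation}
The functions $\varphi_\tau(t)=(1-\tau)t+\tau\varphi_1(t)$ satisfy the same inequalities. They define smooth maps $\Psi_\tau(t,x,y)=(\varphi_\tau(t),x,y)$ of $M$. As $\varepsilon\to0$, these maps tend uniformly to the identity, and their Lipschitz constants are at most $1+o(1)$. The latter follows from \eqref{e-axis} near the two circles and from uniform continuity elsewhere.

For small $\varepsilon$ the connections $\Psi_\tau^*A$ are therefore strictly dominated. The last of them belongs to the short curve $z\circ\varphi_1$. By Lemma \ref{l-descent} and Proposition \ref{p-nomin} this curve is equivalent to a constant one, whose connection is flat.
\end{proof}

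\section{Killing fields of constant length}\label{s-killing}

We begin with connections which come from the orbit space of a circle action.

\begin{lemma}\label{l-basic}
Let the circle act effectively, isometrically and without fixed points on $M$, and let the action be lifted to the bundle. Let $A$ be a strictly dominated invariant connection for which the orbits of the lifted action are horizontal. Then $A$ is contractible.
\end{lemma}

\begin{proof}
The action is equivalent to a linear one \cite{Or}. In the coordinates $(\sin t\,e^{ix},\cos t\,e^{iy})$, $0\le t\le L=\pi/2$, it is generated by $n_1\partial_x+n_2\partial_y$ with coprime nonzero integers $n_1,n_2$. Put $\sigma=n_2x-n_1y$. Away from the circles $t=0$ and $t=L$ the action is free, and $A$ descends to the annulus with coordinates $(t,\sigma)$.

The form $\Omega=\sin2t\,dt\wedge d\sigma$ is smooth and nowhere zero on $M$, and $F_A=V\Omega$ for a smooth section $V$. Define $\Psi_\tau$ in the present coordinates by functions satisfying \eqref{e-phi}. Then $\Psi_\tau^*\Omega$ is $\Omega$ times a function with values in $[0,1+\varepsilon]$. So $\Psi_\tau^*A$ is strictly dominated for small $\varepsilon$, and we may assume that $A$ is flat near the two circles.

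On the annulus, strict domination means
\[
|F(\partial_\sigma,\partial_t)|<W:=w/|dt\wedge d\sigma|_g,
\]
and $F$ now has compact support. Choose a map of the $\sigma$-circle which is $\varepsilon$-close to the identity, has derivative in $[0,1+\varepsilon]$ and is constant near $\sigma=0$. Pulling back along the linear homotopy to this map, we may also assume that $A$ is flat near $\sigma=0$.

Cut the annulus along $\sigma=0$. Choose a frame which is parallel along this line and along all $\sigma$-lines. The connection form is then $\bigl(\int_0^\sigma v\,d\sigma\bigr)dt$ with $v=F(\partial_\sigma,\partial_t)$. The frames at $\sigma=0$ and $\sigma=2\pi$ differ by a rotation $H(t)$, and
\begin{equation}\label{e-hol}
H^{-1}H'=\int_0^{2\pi}v\,d\sigma.
\end{equation}
Conversely, every smooth pair $(v,H)$ satisfying \eqref{e-hol}, with $v$ compactly supported in $(0,L)\times(0,2\pi)$, defines a connection on the annulus. Let $B_0,B_1\subset X:=\SO(3)$ be the conjugacy classes of the present values $H(0)$ and $H(L)$. By Remark \ref{r-ext}, a pair whose curve has its end points in $B_0$ and $B_1$ gives a connection on $M$.

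Choose a smooth function $0\le\zeta(\sigma)\le1$ with compact support in $(0,2\pi)$ such that $\zeta v=v$. Put $\ell(t)=\int W\zeta\,d\sigma$. Then $|H^{-1}H'|<\ell$. Keeping $H$ fixed, we deform $v$ linearly into
\begin{equation}\label{e-aver}
v_H:=W\zeta\,\ell^{-1}H^{-1}H'.
\end{equation}
This preserves \eqref{e-hol} and strict domination. Now regard $X$ as a subset of $\R^9$ and let $F_H$ be the column $H'/(\sqrt2\,\ell)$. Its norm is $|H^{-1}H'|/\ell$. By \eqref{e-aver}, every short curve gives a strictly dominated connection.

Consider a local minimizer $H$ of $E_p$. Put $\omega=H^{-1}H'$ and $m=\ell^{-p}|\omega|^{p-2}\omega$. A variation $\dot H=H\eta$ gives $\dot\omega=\eta'+\omega\times\eta$. Hence $m$ is constant on $I$. Varying $H(t_0)$ in its conjugacy class gives $H(t_0)m=m$. If $m\ne0$, all rotations $H(t)$ fix $m$. If $m=0$, then $H$ is constant. In both cases the rotations $H(t)$ have a common fixed unit vector.

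This property passes to uniform limits. It also passes to the smoothings $H^\delta$, since $\pi$ is the orthogonal factor of the polar decomposition. By Lemma \ref{l-descent} we may thus assume that $H(t)e=e$ for all $t$ and some unit vector $e$. Then $v_H$ is parallel to $e$, so $e$ defines a parallel section. Lemma \ref{l-abel} completes the proof.
\end{proof}

\begin{prop}\label{p-killing}
A positively curved metric on $M$ with a unit Killing field $\xi$ has an adapted path.
\end{prop}

\begin{proof}
If the flow of $\xi$ is not periodic, its closure in the isometry group contains a two-torus, and Proposition \ref{p-torus} applies. So assume that it is periodic.

We use the connections $A_{\lambda,\mu}$ and the functions $\kappa$, $k$ of Appendix \ref{a-curv}, with
\[
0\le\lambda\le\sqrt3,\qquad\mu=(3-\lambda^2)/2.
\]
At $\lambda=1$ this path passes through $A^g$ with derivative $-\kappa\theta$, and $\kappa^2>0$ since it is a sectional curvature.

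At a given point choose the frame such that $\kappa_1=0$. The matrix \eqref{e-matrix} then splits into the entry $\lambda\mu\kappa^2$ and the block
\[
\begin{pmatrix}\lambda\mu\kappa^2&-\lambda\kappa_2\\-\mu\kappa_2&k\end{pmatrix}.
\]
Positivity of the curvature gives $\kappa_2^2\le\kappa^2k$, so the block has nonnegative determinant. The trace norm of a $2\times2$-matrix $T$ with $\det T\ge0$ is $(\|T\|_2^2+2\det T)^{1/2}$. Hence
\begin{align*}
\|F_{A_{\lambda,\mu}}\|_1&=\lambda\mu\kappa^2+\bigl((\lambda\mu\kappa^2+k)^2+(\lambda-\mu)^2\kappa_2^2\bigr)^{1/2}\\
&\le2\lambda\mu\kappa^2+k+\tfrac12(\lambda-\mu)^2\kappa^2=k+\tfrac12(\lambda+\mu)^2\kappa^2.
\end{align*}
We have $0<\lambda+\mu=2-\frac12(\lambda-1)^2$ and $w=k+2\kappa^2$. So the connection is strictly dominated for $\lambda\ne1$.

For $\lambda=0$ the field $\xi$ is parallel, and Lemma \ref{l-abel} applies. For $\lambda=\sqrt3$ we have $\mu=0$, so invariant frames are parallel along $\xi$, and Lemma \ref{l-basic} applies. Thus both end points are contractible.
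\end{proof}

\section{Extremality and rigidity}\label{s-main}

We now drop the assumption of strictly positive curvature.

\begin{thm}\label{t-main}
Let $g$ be a metric of nonnegative sectional curvature on $M=S^3$. Suppose that
\begin{enumerate}
\item[\rm(a)] $g$ is invariant under an effective action of $T^2$, or
\item[\rm(b)] $g$ has a Killing field of constant nonzero length.
\end{enumerate}
Then $(M,g)$ is area-extremal. If the sectional curvature is positive, then $(M,g)$ is area-rigid.
\end{thm}

\begin{proof}
Let $f:N\to M$ be area-nonincreasing, with $\deg f\ne0$ and $\scal_N\ge\scal_g\circ f$.

First let $\sec_g>0$. Proposition \ref{p-torus} or \ref{p-killing} provides an adapted path $A_s$. By Proposition \ref{p-degree} the end points of $f^*A_s$ differ by a gauge transformation of degree $\pm\deg f$. The spectral flow on $N$ is therefore nonzero, and $D_{A_s}\psi=0$ for some $s$ and some $\psi\ne0$. By \eqref{e-est},
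\begin{equation}\label{e-final}
0\ge\int_N|\nabla\psi|^2+\Bigl(\tfrac14\scal_N-\tfrac12\|F_{A_s}\circ\Lambda^2df\|_1\Bigr)|\psi|^2.
\end{equation}
Both summands are nonnegative. Hence $\psi$ is parallel and nowhere zero, $\scal_N=\scal_g\circ f$, $s=0$, and $\|F_{A_0}\circ\Lambda^2df\|_1=\|F_{A_0}\|_1\circ f$. Since $F_{A_0}$ is invertible, \eqref{e-horn} shows that all singular values of $\Lambda^2df$ equal $1$. They are the pairwise products of the three singular values of $df$. So $f$ is a local isometry, and hence a Riemannian covering.

Now let $\sec_g\ge0$. We claim that $g$ is a smooth limit of positively curved metrics $g_j$ satisfying (a) or (b). In case (a) we use the Ricci flow, which preserves isometries. By \cite{Ha}, on a closed simply connected three-manifold it turns nonnegative into positive sectional curvature at once.

In case (b) we use the notation of Appendix \ref{a-curv}. We have $|d\kappa|^2\le k\kappa^2$, so $\kappa$ vanishes either identically or nowhere. In the first case $\theta^3$ would be a closed form without zeros, which is impossible on $S^3$. For the metric $g-\varepsilon\,\theta^3\ot\theta^3$ the field $\xi$ is still Killing and of constant length. The functions $\kappa$ and $k$ are replaced by $\sqrt{1-\varepsilon}\,\kappa$ and $k+3\varepsilon\kappa^2$. By \eqref{e-matrix} this metric is positively curved. This proves the claim.

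Apply \eqref{e-final} to the metrics $g_j$. Using \eqref{e-est} and Kato's inequality, we obtain functions $u_j=|\psi_j|$ of $L^2$-norm $1$ with
\[
\int_N4|du_j|^2+(\scal_N-\scal_g\circ f)u_j^2\le o(1).
\]
The potential is nonnegative. Thus $u_j$ converges in $L^2$ to a nonzero constant, and the potential vanishes.
\end{proof}

Adapted paths can also be inserted into the family index argument of \cite{LZ,FSS}.

\begin{cor}
Let $M_1,\ldots,M_n$ be three-spheres satisfying the assumptions of Theorem \ref{t-main}. Let $Y$ be a point or a closed connected spin manifold with nonnegative curvature operator and $\chi(Y)\neq0$. Then $M_1\times\cdots\times M_n\times Y$ is area-extremal.
\end{cor}

\begin{proof}
Let $f=(f_1,\ldots,f_n,f_Y)$ be a map as in the definition. Its components are area-nonincreasing. Approximate the metrics of the spheres as in the previous proof. By Proposition \ref{p-degree}, gluing the ends of an adapted path gives a bundle $E_i$ over $M_i\times S^1$ with $\mathrm{ch}(E_i)=2\pm o_i$, where $o_i$ is the orientation class.

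Twist the Dirac operator of $N$ by the pull-back of $E_1\ot\cdots\ot E_n\ot S_Y^\pm$, where $S_Y^\pm$ are the half-spinor bundles. This gives two families over $T^n$. The class $\mathrm{ch}(S_Y^+)-\mathrm{ch}(S_Y^-)$ is $\pm\chi(Y)$ times the orientation class of $Y$. By the index theorem for families (\cite{AS}, and \cite{APS} if $\dim N$ is odd), the difference of the Chern characters of the two indices has integral $\pm\chi(Y)\deg f\ne0$ over $T^n$. Hence one of the operators has a kernel.

The curvature term of this operator is the sum of the terms of the factors. Those of the spheres are estimated by \eqref{e-est}. That of $Y$ is at least $-\frac14\scal_Y\circ f_Y$ by \cite{GS}. The last paragraph of the previous proof now applies without change.
\end{proof}

\begin{rem}\label{r-new}
Suppose that a positively curved metric on $S^3$ is induced by an embedding into $\R^4$. The Gauss equation determines the second fundamental form up to sign, so Killing fields extend to infinitesimal motions of $\R^4$.

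In case (a) the fields $\partial_x$ and $\partial_y$ then rotate two orthogonal planes, and $g(\partial_x,\partial_y)=0$. Adding a small multiple of $\sin^2t\cos^2t\,dx\,dy$, in the coordinates of Lemma \ref{l-basic}, destroys this property and keeps the curvature positive.

In case (b) the hypersurface is a level set of the length of an infinitesimal rotation, hence an ellipsoid. On the other hand, every small perturbation of the base metric and of the connection of the Hopf fibration gives a positively curved metric satisfying (b). Thus neither family is covered by \cite{LSW,LZ,FSS}.
\end{rem}

\appendix
\section{The curvature of a unit Killing field}\label{a-curv}

Let $e_3=\xi$ be a unit Killing field. Complete it locally to an oriented orthonormal frame $e_1,e_2,e_3$ invariant under its flow. Let $\theta^i$ be the dual coframe and $\theta_h=\theta^1e_1+\theta^2e_2$. There is an invariant function $\kappa$ with $\nabla_X\xi=\kappa\,\xi\times X$. Since $\nabla_\xi e_i=\nabla_{e_i}\xi$, the Levi-Civita connection is the member $A_{1,1}$ of the family
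\[
A_{\lambda,\mu}:=(\gamma+\mu\kappa\theta^3)e_3-\lambda\kappa\theta_h,\qquad\lambda,\mu\in\R,
\]
where $\gamma$ is an invariant form with $\gamma(\xi)=0$. The difference $A_{\lambda,\mu}-A_{1,1}$ is a tensor, so these are globally defined connections on $TM$.

Vanishing of the torsion of $A_{1,1}$ means
\[
d\theta^3=2\kappa\,\theta^1\wedge\theta^2,\qquad d\theta_h+\gamma\wedge(e_3\times\theta_h)=0.
\]
Thus $K=-d\gamma(e_1,e_2)$ is the Gauss curvature of the local orbit space. With $\kappa_i=e_i(\kappa)$, the curvature of $A_{\lambda,\mu}$ is
\begin{align*}
F(e_i,e_3)&=\mu\kappa_ie_3-\lambda\mu\kappa^2\,e_i\times e_3\qquad(i=1,2),\\
F(e_1,e_2)&=\bigl((\lambda^2+2\mu)\kappa^2-K\bigr)e_3+\lambda(\kappa_2e_1-\kappa_1e_2).
\end{align*}
In the basis $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$ this reads
\begin{equation}\label{e-matrix}
-F=\begin{pmatrix}
\lambda\mu\kappa^2&0&-\lambda\kappa_2\\
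0&\lambda\mu\kappa^2&\lambda\kappa_1\\
-\mu\kappa_2&\mu\kappa_1&K-(\lambda^2+2\mu)\kappa^2
\end{pmatrix}.
\end{equation}
For $\lambda=\mu=1$ this is the curvature operator. We write $k:=K-3\kappa^2$ for the sectional curvature of $\xi^\perp$.

\section{Matrix norms}\label{a-matrix}

If the singular values $s_i$ are arranged in decreasing order, then
\begin{equation}\label{e-horn}
\|FC\|_1\le\sum_is_i(F)s_i(C);
\end{equation}
see \cite{Bh}. For $1<r\le p$ the function $F\mapsto\|F\|_r^p$ is convex and $C^1$. At a nonzero matrix with singular value decomposition $F=\sum_is_i\,u_i\ot v_i$ its gradient is
\begin{equation}\label{e-grad}
G=p\|F\|_r^{p-r}\sum_is_i^{r-1}u_i\ot v_i,
\end{equation}
and at $F=0$ it is zero \cite{Le}. Hence $FG^T$ is symmetric and positive semidefinite, and $F$, $G$ and $FG^T$ have the same image. Moreover, $F^TG$ is symmetric and has the same eigenvectors as $F^TF$.

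\end{document}
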